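\documentclass[12pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\panel}[2]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{#1} #2}}\par\medskip}

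\begin{document}

\title{Optimal Tangent Space and Dimension Estimation \\ under Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points are drawn independently from a compact $d$-dimensional manifold of reach at least $\tau$, and each is displaced by arbitrary noise of size at most $s$. Assuming only a lower bound on the density, we determine the minimax error of tangent space estimation up to a factor $1+o(1)$. It is the value of an extremal problem for maps with Lipschitz derivative. We also show that the dimension can be recovered precisely when $s<\tau/2$. For Local PCA we prove an explicit error bound that is free of the ambient dimension and has the optimal dependence on $d$, strengthening the theorems of Lim, Oberhauser and Nanda. The proofs use Bochner-type integral identities, a blow-up argument, and a degree argument.
\end{abstract}
\maketitle

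\section{Introduction}

How accurately can the tangent spaces and the dimension of a manifold be recovered from a noisy sample? Lim, Oberhauser and Nanda \cite{LON} gave explicit conditions under which Local PCA recovers both, for noise that is bounded but otherwise arbitrary. We look for the best possible conditions in their model. Constants matter here: a constant factor in the error costs its $d$-th power in the sample size.

We (1) weaken the hypotheses of both main theorems of \cite{LON}, reaching the optimal error bound for Local PCA, (2) find the exact asymptotics of the smallest error that any tangent space estimator can guarantee, and (3) find the exact noise level at which the dimension stops being identifiable. We first describe the model and the estimators.

\panel{Setup.}{
Let $M\subset\RR^D$ be a smooth closed connected manifold of dimension $1\le d<D$ and reach at least $\tau$. Let $X^\circ$ be a random point of $M$ with density $\varphi\ge\varphi_{\min}>0$. Let $Y$ be a random vector with $|Y|\le s<\tau$, which may depend on $X^\circ$ in any way. A \emph{model} is a choice of $M$ and of the law of $(X^\circ,Y)$. We observe independent copies $X_1,\dots,X_m$ of $X=X^\circ+Y$. Write $\pi_M$ for the nearest point map and $T_i$ for the tangent space of $M$ at $\pi_M(X_i)$. Errors are measured by the largest principal angle $\measuredangle$.}

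\panel{Estimators.}{
\emph{Local PCA.} Let $\hat\Sigma_i$ be the empirical covariance matrix of the points $X_j$, $j\ne i$, with $|X_j-X_i|<r$, and let $\lambda_1\ge\dots\ge\lambda_D$ be its eigenvalues. As in \cite{LON}, $\hat T_i$ is the span of the top $d$ eigenvectors, and $\hat d_i$ is the least $j$ with $\lambda_{j+1}+\dots+\lambda_D\le\eta\tr\hat\Sigma_i$.

\smallskip
\emph{Fitting.} A manifold $M'$ \emph{fits} the sample if its reach is at least $\tau$ and $\dist(X_j,M')\le s$ for all $j$. Let $\tilde d$ be the least dimension of a fitting manifold. Let $\TT_i$ be the set of tangent spaces at $\pi_{M'}(X_i)$ of the fitting $d$-manifolds $M'$. Let $\tilde T_i$ be the centre of a smallest $\measuredangle$-ball containing $\TT_i$.}

Let $\omega_d$ be the volume of the unit $d$-ball, let $\delta\in(0,1)$, and for $r>0$ put
\[
\mass(r)=\omega_d\varphi_{\min}r^de^{-dr^2/4\tau^2},\qquad
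\kappa=\sup\Big\{\frac{\varphi(x)}{\varphi(y)}: x,y\in M,\ |x-y|\le3r\Big\}.
\]
Only the two results on Local PCA require $\kappa$ to be finite.

\panel{Main Results: Local PCA.}{
\begin{mainthm}[Tangent spaces by Local PCA]\label{A}
Suppose $100d\sqrt\kappa\,s\le r\le\tau/25$ and $m\,\mass(r)\ge80(d+2)\log(7dm/\delta)$. With probability at least $1-\delta$,
\[
\max_{i\le m}\ \sin\measuredangle(\hat T_i,T_i)\le\sqrt\kappa\Big(\frac{5r}\tau+\frac{2\sqrt{d+2}\,s}r\Big).
\]
\end{mainthm}
\begin{mainthm}[Dimension by Local PCA]\label{B}
Suppose $100d\sqrt\kappa\,s\le r\le\tau/25$, $m\,\mass(r)\ge2000(d+2)\log(7dm/\delta)$, and
\[
4\kappa\Big(\frac r\tau+\frac sr\Big)^2\le\eta\le\frac{0.77}{\kappa(d+2)}.
\]
With probability at least $1-\delta$, we have $\hat d_i=d$ for all $i\le m$.
\end{mainthm}}

We now allow all estimators. Let $\theta^*$ be the infimum of the angles $\theta$ for which some estimator is within $\theta$ of $T_i$ for all $i\le m$, with probability at least $1-\delta$, in every model with the given $d,D,\tau,\varphi_{\min},s$.

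The value of $\theta^*$ comes from the following problem. Let $F$ be a finite family of $C^1$ maps $f:\RR^d\to\RR^{D-d}$ whose derivatives $\nabla f$ are $1$-Lipschitz in the operator norm. Writing $\rad$ for the radius of a smallest enclosing ball, put
\[
\rho_F(x)=\rad\{f(x):f\in F\},\qquad\theta_F=\rad\{\nabla f(0):f\in F\}.
\]
Call $F$ \emph{$(\epsilon,\sigma)$-admissible} if $\rho_F(0)\le\sigma$ and $\vol\{\rho_F>\sigma\}\le\omega_d\epsilon^d$. In words, noise of size $\sigma$ can make the graphs coincide at the origin and outside a hole of volume $\omega_d\epsilon^d$. Define
\[
\Theta(\epsilon,\sigma)=\sup\{\theta_F: F\text{ is $(\epsilon,\sigma)$-admissible}\}.
\]

\panel{Main Results: all estimators.}{
\begin{mainthm}[Optimal tangent space estimation]\label{C}\leavevmode
\begin{enumerate}
\item If $r\le\tau$ and $m\,\mass(r)\ge3d\log(4dm/\delta)$, then with probability at least $1-\delta$,
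\[
\max_{i\le m}\ \sin\measuredangle(\tilde T_i,T_i)\le\frac52\sqrt{\frac{r^2}{\tau^2}+\frac{2s}\tau}.
\]
\item Fix $d,D,\tau,\varphi_{\min}$ with $\varphi_{\min}\tau^d\vol(S^d)<1$. Let $m$, $s\ge0$ and $\delta\le1/2$ vary in any way such that $s\to0$ and $r_*\to0$. Then
\[
\theta^*=(1+o(1))\,\Theta\Big(\frac{r_*}\tau,\frac s\tau\Big),\qquad\text{where }r_*=\Big(\frac{\log(m/\delta)}{m\,\omega_d\varphi_{\min}}\Big)^{1/d},
\]
and the estimator $\tilde T_i$ attains this.
\item For all $d$ and $D$, $\ \frac13\sqrt{\epsilon^2+2\sigma}\le\Theta(\epsilon,\sigma)\le2\sqrt{\epsilon^2+2\sigma}$.
\end{enumerate}
\end{mainthm}}

\panel{}{
\begin{mainthm}[Optimal dimension estimation]\label{D}\leavevmode
\begin{enumerate}
\item If $0<r<\tau-2s$ and $m\,\mass(r)\ge3d\log(440d\tau/r)+3\log(1/\delta)$, then $\tilde d=d$ with probability at least $1-\delta$.
\item If $s\ge\tau/2$ and $D\ge d+2$, there are models of dimensions $d$ and $d+1$, each with uniform density, in which $X$ has the same law.
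\item Let $d\ge2$, $s>0$ and $p=\varphi_{\min}\tau^d\vol(S^d)\le1/2$. Suppose an estimator returns $d$ with probability at least $1-\delta$ in every $d$-dimensional model, and returns $d-1$ with probability at least $1/2$ on a uniform sample from a round $(d-1)$-sphere of radius $\tau$. Then $m\ge\frac1{2p}\log\frac1{2\delta}$.
\end{enumerate}
\end{mainthm}}

\textbf{Remarks.} Theorem A of \cite{LON}, applied to all sample points, assumes that $\varphi$ is $\alpha$-Lipschitz, that $s\le r^2/2\tau$, and that\footnote{We read their constant $S_1$ as a bound on $r/\tau$, as in their proof.}
\[
\frac r\tau\le\frac{\sin\theta}{(d+2)^{3/2}}\,\frac{\varphi_{\min}}{928d\varphi_{\max}+192\alpha\tau},\qquad
\frac{m\omega_d\varphi_{\min}r^d}{\log m}\ge\frac{18574(d+2)^3}{\sin^2\theta}\log\frac{14D}\delta.
\]
These hypotheses imply ours, with $\kappa\le1+4\alpha r/\varphi_{\min}\le1.01$, and the same holds for their Theorem B. Under their noise condition, the error falls from order $d^{5/2}r/\tau$ to order $d^{1/2}r/\tau$. Without noise it falls to order $r/\tau$. The required number of neighbours is now linear in $d$, up to the logarithm, and involves neither $\theta$ nor $D$.

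For bounded $\kappa$, both terms in Theorem \ref{A} are sharp up to an absolute constant (Proposition \ref{pcalower}). So at radii $s\ll r\ll\tau$ the worst-case error of Local PCA is at least of order $d^{1/4}\sqrt{s/\tau}$, even for very large samples. Theorem \ref{C} removes the factor $d^{1/4}$.

Proposition \ref{values} evaluates $\Theta$ in several cases. Without noise, $\theta^*\sim c\,r_*/\tau$, where $c=\sqrt2-1$ for curves, $c\le1$ always, and $c\to1$ as $d\to\infty$. The lower bound in Theorem \ref{C} uses densities whose Lipschitz constants tend to zero, so the Lipschitz hypothesis of \cite{LON}, with any $\alpha>0$, does not change the answer. In the setting of Theorem \ref{D}(3), with $s\le0.49\tau$ and $\delta\le1/4$, the sample size needed for the dimension is $\log(1/\delta)/(\omega_d\varphi_{\min}\tau^d)$ up to a factor $C^{\pm d}$ with $C$ absolute.

We give no efficient algorithm for the fitting estimators, and no closed formula for $\Theta$ in general. We do not claim optimality for the dependence on $\kappa$, for the side condition $r\ge100d\sqrt\kappa s$, for Theorem \ref{B}, or for the growth of the sample size as $s\to\tau/2$.

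\subsection{Structure of the paper}
Section \ref{geom} bounds the covariance of the uniform measure on a ball in $M$, with constants independent of $d$. Section \ref{local} adds the density, the noise and the sampling. Section \ref{extremal} studies $\Theta$. Section \ref{proofs} proves the four theorems. Conventions and three technical lemmas are in the Appendix. In all proofs we rescale so that $\tau=1$.

\subsection{Related works}

\textbf{Tangent space estimation.} Besides \cite{LON}, the closest results are those of Aamari and Levrard \cite{AL18,AL19}. They showed that Local PCA at radius $r\asymp(\log m/m)^{1/d}$ has error $O(r/\tau+s/r)$. In particular, the fact that logarithmically many neighbours suffice, whatever $D$ is, is theirs. Their constants depend on $\varphi_{\max}/\varphi_{\min}$ and in an unspecified way on $d$, and their noiseless lower bound has order $m^{-1/d}$. Theorem \ref{A} finds the true dependence on $d$. Theorem \ref{C} removes $\varphi_{\max}$, closes the logarithmic gap, and identifies the constant jointly with the noise. We know of no earlier exact constant for this problem. Noise with more structure can be averaged out \cite{AS,PS}, which is impossible in the present model.

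\medskip
\textbf{Dimension estimation.} Guarantees for noiseless samples appear in \cite{BJPR,GS,KRW}. With noise, the dimension can be read from the homotopy type. A union of balls recovers the latter when the Hausdorff error is below $(3-\sqrt8)\tau\approx0.17\tau$ \cite{NSW}, and this is sharp for that method \cite{Attali}. The stability theorem of Chazal and Lieutier \cite{CL} gives identifiability for $s<\tau/4$. Projecting a straight-line homotopy, as we do for Theorem \ref{D}, is a standard device in this area.

\medskip
\textbf{Other techniques.} Exact sup-norm constants in regression were found by Korostelev \cite{Kor}, and Donoho \cite{Don} explained them through an extremal problem. Theorem \ref{C} follows that pattern, with the largest holes in the sample \cite{Jan} in place of Gaussian deviations. Kim and Zhou \cite{KZ} proved that the logarithm is necessary for estimating $M$ in Hausdorff distance. Fitting manifolds of bounded reach is studied in \cite{FMN}. Lemma \ref{poincare} combines Reilly's formula \cite{Rei} with a boundary trace inequality, in the spirit of Kolesnikov and Milman \cite{KM}.

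\section{Covariance of a ball on a manifold}\label{geom}

The main result of this section is Proposition \ref{ballcov}. Projection to a tangent space can distort volume by a factor exponential in $d$, so we integrate by parts on $M$ itself. Let $P_x$ and $P_x^\perp$ be the projections to the tangent and normal spaces at $x$. We use three standard facts.

\begin{itemize}
\item[(G1)] $M$ has reach at least $1$ if and only if $|P_x^\perp(y-x)|\le|y-x|^2/2$ for all $x,y\in M$ \cite[Theorem 4.18]{Fed}. In that case $\pi_M$ is smooth where $\dist(\cdot,M)<1$.
\item[(G2)] The second fundamental form satisfies $|\II(u,v)|\le|u||v|$ \cite[Proposition 6.1]{NSW}. By the Gauss equation, $-2(d-1)\le\Ric\le d-1$.
\item[(G3)] If $|x-y|<2$, then $\measuredangle(T_xM,T_yM)\le \mathrm d_M(x,y)\le2\arcsin(|x-y|/2)$, where $\mathrm d_M$ is the geodesic distance \cite{BLW}. Hence $\|P_x-P_y\|\le|x-y|$.
\end{itemize}

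Take a point of $M$ as the origin. Let $\Omega_R=\{x\in M:|x|\le R\}$, $V(R)=\vol\Omega_R$, and $q(x)=|x|^2/2$. Derivatives in this section are taken on $M$. Since $\nabla q=P_xx$ and $\nabla^2q=I+\ip{\II}{P_x^\perp x}$, facts (G1) and (G2) give
\begin{equation}\label{q}
\|\nabla^2q-I\|\le|x|^2/2,\qquad(1-|x|^2/4)|x|^2\le|\nabla q|^2\le|x|^2.
\end{equation}
For $R\le1$ the origin is the only critical point of $q$ in $\Omega_R$. So $\Omega_R$ is connected and has smooth boundary, with outer normal $\nabla q/|\nabla q|$.

\begin{lem}\label{volume}
For $0<R\le1$,
\[
d\Big(1-\frac{R^2}2\Big)\le\frac{RV'(R)}{V(R)}\le d\,\frac{1+R^2/2}{1-R^2/4},\qquad V(R)\ge\omega_dR^de^{-dR^2/4}.
\]
\end{lem}
\begin{proof}
The coarea formula gives $RV'(R)=\int_{\partial\Omega_R}R^2/|\nabla q|$. The divergence theorem gives $\int_{\partial\Omega_R}|\nabla q|=\int_{\Omega_R}\Delta q$. Now \eqref{q} yields the first claim. Integrating its lower bound from $0$ yields the second.
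\end{proof}

For the rest of this section fix $R\le1/20$ and put $a=R/\sqrt{d+2}$. Expectation $\EE$ and standard deviation $\sd$ refer to the uniform probability measure on $\Omega=\Omega_R$.

\begin{lem}\label{poincare}
Every smooth $g:\Omega\to\RR$ satisfies $\sd(g)\le2.1\,a\sup|\nabla g|$.
\end{lem}
\begin{proof}
It suffices to show that the first nonzero Neumann eigenvalue $\Lambda$ satisfies $\Lambda R^2\ge(d+2)/4.41$. If $d=1$, then $\Omega$ is an arc of length at most $2R/0.99$ by \eqref{q}, so $\Lambda R^2\ge2$.

Let $d\ge2$ and let $u$ be an eigenfunction. Put $t=1-R^2/2$ and
\[
A=\int_\Omega|\nabla u|^2,\qquad B=\int_\Omega\|\nabla^2u\|_{\mathrm F}^2,\qquad C=\int_{\partial\Omega}|\nabla u|^2.
\]
The boundary has second fundamental form $\nabla^2q/|\nabla q|\ge t/R$. Reilly's formula \cite{Rei} for a function with zero normal derivative reads
\[
\Lambda A=\int_\Omega(\Delta u)^2=B+\int_\Omega\Ric(\nabla u,\nabla u)+\int_{\partial\Omega}\frac{\nabla^2q(\nabla u,\nabla u)}{|\nabla q|}\ge B-2(d-1)A+\frac tRC.
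\]
The divergence theorem for $|\nabla u|^2\nabla q$ gives $RC\ge dtA-2R\sqrt{AB}$. Since $2(t/R)\sqrt{AB}\le B+t^2A/R^2$, we get $tC/R\ge(d-1)t^2A/R^2-B$. Therefore
\[
\Lambda R^2\ge(d-1)(t^2-2R^2)\ge0.99(d-1)\ge0.99(d+2)/4.\qedhere
\]
\end{proof}

\begin{prop}\label{ballcov}
For unit vectors $v\in T_0M$ and $n\perp T_0M$,
\[
\sd\ip xv\ge a\sqrt{1-15R^2},\qquad\sd\ip xn\le2.1\,aR.
\]
\end{prop}
\begin{proof}
The second bound follows from Lemma \ref{poincare}, since $|P_xn|\le R$ by (G3). For the first, we test $g=\ip xv$ against a vector field with small divergence.

\textbf{Step 1: a weight.} Let $w=R^2/2-q$, which vanishes on $\partial\Omega$. Integration by parts gives $\EE[w\Delta q]=\EE|\nabla q|^2$ and $\EE[w^2\Delta q]=2\EE[w|\nabla q|^2]$. Inserting \eqref{q} and $|x|^2=R^2-2w$, we get
\begin{equation}\label{w}
(1-\tfrac34R^2)a^2\le\EE w\le\frac{a^2}{1-R^2/2},\qquad\EE w^2\le\frac{2a^4}{(1-R^2/2)^2}.
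\end{equation}

\textbf{Step 2: centring.} We have $|P_x^\perp v|\le R$, so $1-R^2\le|\nabla g|^2\le1$ and $\|\nabla^2g\|\le R$. Put
\[
\beta=\frac{\EE[w\Delta g]}{\EE[w\Delta q]},\qquad\psi=g-\beta q,\qquad h=\ip{\nabla\psi}{\nabla q}.
\]
Then $\EE h=\EE[w\Delta\psi]=0$. Also $|\beta|\le1.002R$, so
\[
|\nabla\psi-\nabla g|\le1.01R^2,\qquad|\nabla\psi|\le1.01,\qquad\|\nabla^2\psi\|\le2.01R.
\]
From $\nabla h=\nabla^2\psi\,\nabla q+\nabla^2q\,\nabla\psi$ we get $|\nabla h-\nabla g|\le3.6R^2$. Write $y=\sd(g)/a$. Lemma \ref{poincare}, applied to $h-g$, gives $\EE h^2\le(y+8R^2)^2a^2$.

\textbf{Step 3: the test field.} Let $\xi=w\nabla\psi$. Yano's identity \cite{Yano} is
\[
\dv\big(\nabla_\xi\xi-(\dv\xi)\xi\big)=\tr\big((\nabla\xi)^2\big)+\Ric(\xi,\xi)-(\dv\xi)^2.
\]
The left side integrates to zero because $\xi$ vanishes on $\partial\Omega$. Using \eqref{w} and $da^2\le R^2$,
\begin{align*}
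\EE(\dv\xi)^2&=\EE\Big[h^2-2w\nabla^2\psi(\nabla\psi,\nabla q)+w^2\|\nabla^2\psi\|_{\mathrm F}^2+w^2\Ric(\nabla\psi,\nabla\psi)\Big]\\
&\le\EE h^2+4.1R^2\,\EE w+1.04d\,\EE w^2\le\big((y+8R^2)^2+7R^2\big)a^2.
\end{align*}
We may assume $y\le1$, and then this is at most $(y^2+24R^2)a^2$. On the other hand, $\ip{\nabla g}{\nabla\psi}\ge1-2.01R^2$. By \eqref{w} and Cauchy--Schwarz,
\[
(1-3R^2)a^2\le\EE\ip{\nabla g}\xi=-\EE[(g-\EE g)\dv\xi]\le a^2y\sqrt{y^2+24R^2}\le a^2(y^2+12R^2).
\]
Thus $y^2\ge1-15R^2$.
\end{proof}

\section{Local estimation of covariance matrices}\label{local}

We bound the tangential and normal parts of $\hat\Sigma_i$ separately, each only up to a constant factor. The tool is \cite[Theorems 5.1.1 and 7.2.1]{Tropp}.

\begin{thm}[Matrix Chernoff]\label{chernoff}
Let $S$ be a sum of independent positive semidefinite random $N\times N$ matrices, each of norm at most $L$.
\begin{enumerate}
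\item If $\EE S=nI$ and $0<\gamma<1$, then $\Prob(\lambda_{\min}(S)\le(1-\gamma)n)\le Ne^{-\gamma^2n/2L}$.
\item If $\EE S\preceq H$ and $\|H\|\ge L$, then $\Prob(\|S\|\ge2\|H\|)\le2\frac{\tr H}{\|H\|}(e/4)^{\|H\|/L}$.
\end{enumerate}
\end{thm}

Let $A_i$ be the minimum of $v^\top\hat\Sigma_iv$ over unit vectors $v\in T_i$, and let $B_i$ be its maximum over unit vectors $v\perp T_i$.

\begin{prop}\label{empirical}
Let $0<\gamma\le1/2$, $\ell=\log(7dm/\delta)$ and $a=r/\sqrt{d+2}$. Suppose $100d\sqrt\kappa\,s\le r\le1/25$ and $m\,\mass(r)\ge20\gamma^{-2}(d+2)\ell$. With probability at least $1-\delta$, for all $i$,
\[
A_i\ge\frac{0.86(1-\gamma)a^2}\kappa,\qquad\frac{B_i}{A_i}\le\frac\kappa{0.86(1-\gamma)}\Big(3.1r+\frac sa\Big)^2.
\]
\end{prop}
\begin{proof}
Condition on $X_i$, take $\pi_M(X_i)$ as the origin, and write $P=P_0$.

\textbf{Step 1: the law of a neighbour.} Let $u$ be the probability that a fresh point $X$ lies in $\Ball_r(X_i)$. From now on $(X^\circ,X)$ is conditioned on this event, and $\nu$ is the law of $X^\circ$. Put $R_\pm=r\pm2s$, so that $|R_\pm/r-1|\le0.02/d$. The event holds if $|X^\circ|<R_-$ and fails if $|X^\circ|>R_+$. Let $U_\pm$ be the uniform probability measure on $\Omega_{R_\pm}$, and let $\varphi_-,\varphi_+$ be the infimum and supremum of $\varphi$ on $\Omega_{R_+}$. Then
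\[
\frac{U_-}{K_-}\le\nu\le K_+U_+,\qquad\text{where }K_-=\frac u{\varphi_-V(R_-)}\ge1,\quad K_+=\frac{\varphi_+V(R_+)}u\ge1.
\]
Lemma \ref{volume} gives
\begin{equation}\label{K}
K_-K_+\le\kappa(R_+/R_-)^{1.002d}\le1.041\kappa,\qquad u\ge0.98K_-\mass(r).
\end{equation}
The quantity $\min_c\int(g-c)^2$ is monotone in the measure, so Proposition \ref{ballcov} transfers to $\nu$. Note that $s\le0.018a/\sqrt{K_-}$. For unit vectors $v\in T_i$ and $v'\perp T_i$ we obtain
\[
\sd\ip Xv\ge\frac{0.968a}{\sqrt{K_-}}-s\ge\frac{0.95a}{\sqrt{K_-}},\qquad\big(\sd\ip{X^\circ}{v'}\big)^2\le b:=\frac{4.41K_+R_+^4}{d+2}.
\]

\textbf{Step 2: the number of neighbours.} This number $n$ is binomial with mean $(m-1)u$, and $m\ge100$ because $\mass(r)\le1$. Except with probability $e^{-(m-1)u/8}\le e^{-\ell}$, it is at least half its mean, so $n\ge0.48K_-m\,\mass(r)$. Condition on such a set of neighbour indices. The neighbours are then independent, with the law in Step 1.

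\textbf{Step 3: tangential directions.} Let $\Sigma$ be the covariance of $PX$ on $T_i$, so $\Sigma\succeq(0.9a^2/K_-)I$. The vector $Z=(1,\Sigma^{-1/2}P(X-\EE X))\in\RR^{d+1}$ has $\EE ZZ^\top=I$ and
\[
|Z|^2\le1+\frac{4r^2K_-}{0.9a^2}\le4.8K_-(d+2).
\]
By Theorem \ref{chernoff}(1), the empirical mean of $ZZ^\top$ is at least $(1-\gamma)I$, except with probability $(d+1)e^{-\ell}$. Test this on $(c,\Sigma^{1/2}v)$ and minimise over $c\in\RR$. The result is $A_i\ge0.9(1-\gamma)a^2/K_-$.

\textbf{Step 4: normal directions.} Let $W=P^\perp(X^\circ-\EE X^\circ)$. By (G1), $|W|\le R_+^2$ and $\EE|W|^2\le R_+^4/4$. Obtain $H$ from $n\,\EE WW^\top$ by raising one largest eigenvalue to $nb$. Then $\tr H/\|H\|\le1+R_+^4/4b\le d+1$. By Theorem \ref{chernoff}(2), the empirical mean of $WW^\top$ has norm at most $2b$, except with probability $2(d+1)e^{-n/(d+2)}\le2(d+1)e^{-\ell}$. The noise changes an empirical standard deviation by at most $s$, so
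\[
\sqrt{B_i}\le\sqrt{2b}+s\le\sqrt{K_+}\,(3.1ra+s).
\]

Both claims now follow from \eqref{K}. The total failure probability is at most $m(3d+4)e^{-\ell}\le\delta$.
\end{proof}

\section{The extremal problem}\label{extremal}

This section bounds $\Theta$, evaluates it in some cases, and shows that smooth families suffice. Write $k=D-d$. The function $\Theta$ is nondecreasing in each variable. The rescaling $f\mapsto t^2f(\cdot/t)$ shows that
\begin{equation}\label{scale}
\Theta(t\epsilon,t^2\sigma)=t\,\Theta(\epsilon,\sigma)\qquad(t>0).
\end{equation}
Our examples are real-valued, and are viewed as maps into a line of $\RR^k$. Some come from the following theorem \cite{Wells}; see also \cite{ALM}.

\begin{thm}[Wells]\label{wells}
Let $E\subseteq\RR^d$, $f:E\to\RR$ and $G:E\to\RR^d$. There is a $C^1$ function on $\RR^d$ with $1$-Lipschitz gradient, having values $f$ and gradient $G$ on $E$, if and only if for all $x,y\in E$,
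\[
\big|f(y)-f(x)-\tfrac12\ip{G(x)+G(y)}{y-x}\big|\le\tfrac14|x-y|^2-\tfrac14|G(x)-G(y)|^2.
\]
\end{thm}

\begin{prop}\label{bounds}
The function $\Theta$ is continuous on $[0,\infty)^2$, and
\[
\max\big((\sqrt2-1)\epsilon,\sqrt{2\sigma}\big)\le\Theta(\epsilon,\sigma)\le2\sqrt{\epsilon^2+2\sigma}.
\]
\end{prop}
\begin{proof}
\emph{Upper bound.} Let $f_1,f_2$ belong to an admissible $F$. For a unit vector $n$ put $g=\ip{f_1-f_2}n/2$, choosing the sign of $n$ so that $g(0)\ge0$. With $p=\nabla g(0)$,
\[
\rho_F(x)\ge g(x)\ge\ip px-\tfrac12|x|^2=\tfrac12\big(|p|^2-|x-p|^2\big).
\]
So $\rho_F>\sigma$ wherever $|x-p|^2<|p|^2-2\sigma$, which forces $|p|^2\le\epsilon^2+2\sigma$. Hence
\begin{equation}\label{diam}
\|\nabla f_1(0)-\nabla f_2(0)\|\le2\sqrt{\epsilon^2+2\sigma}.
\end{equation}

\emph{Lower bounds.} Let $\psi$ be the Euler spline of period $4$ with $\psi(t)=t-t|t|/2$ on $[-2,2]$. The family $\{\pm\psi(x_1)\}$ shows that $\Theta(0,1/2)\ge1$. Next, $2|x_1|\le|x|^2-1$ when $|x|\ge1+\sqrt2$. So Theorem \ref{wells} gives an $f$ that vanishes on this set, with $f(0)=0$ and $\nabla f(0)=e_1$. The family $\{\pm f\}$ shows that $\Theta(1+\sqrt2,0)\ge1$. Now apply \eqref{scale}.

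\emph{Continuity.} Let $(\epsilon_j,\sigma_j)\to(\epsilon,\sigma)$. For $t<1$ we eventually have $\epsilon_j\ge t\epsilon$ and $\sigma_j\ge t^2\sigma$. So \eqref{scale} gives lower semicontinuity. Conversely, let $F_j$ be $(\epsilon_j,\sigma_j)$-admissible. By Helly's theorem, some $dk+1$ members already have the same $\theta_{F_j}$, and we discard the rest. By \eqref{diam}, after subtracting a common affine map the values and derivatives at $0$ are bounded. A subsequence then converges locally in $C^1$ to a family $F$. Each point of $\{\rho_F>\sigma\}$ eventually lies in $\{\rho_{F_j}>\sigma_j\}$, so $F$ is $(\epsilon,\sigma)$-admissible by Fatou's lemma. This gives upper semicontinuity.
\end{proof}

Let $E_F$ be the closed set where all members of $F$ have the same value and the same derivative. A derivative vanishes almost everywhere on a level set. So for an $(\epsilon,0)$-admissible family,
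\begin{equation}\label{EF}
\vol(\RR^d\setminus E_F)\le\omega_d\epsilon^d.
\end{equation}

\begin{prop}\label{values}\leavevmode
\begin{enumerate}
\item $\Theta(1,0)\le1$, and $\Theta(1,0)\to1$ as $d\to\infty$, uniformly in $k$.
\item If $d=1$, then $\Theta(\epsilon,0)=(\sqrt2-1)\epsilon$ and $\Theta(0,\sigma)=\sqrt{2\sigma}$.
\item If $k=1$, then $2\sqrt{(d-1)/d}\le\Theta(0,1)\le2\sqrt{d/(d+1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{EF}, $E_F$ contains a point $b$ with $|b|\le1$. Every $\nabla f(0)$ is within $1$ of the common derivative at $b$, so $\theta_F\le1$.

For the limit, fix $n\le d$ and $0<c<1$. Write $x=(t,y)\in\RR^n\times\RR^{d-n}$ and $g(x)=\frac c2\sum_lt_l|t_l|$. Prescribe the value $0$ and the gradient $e_j$ at the origin, where $j\le n$. Since $\ip{\nabla g}x=2g$, Wells' condition between these data and those of $g$ at $x$ is
\[
|y|^2+(1-c^2)|t|^2-2(1-c)|t_j|\ge1.
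\]
As $2|t_j|\le1+|t|^2$, it holds outside the ellipsoid $|y|^2+c(1-c)|t|^2<2-c$. We obtain $f_1,\dots,f_n$ that agree at $0$ and outside the ellipsoid, with $\nabla f_j(0)=e_j$. Computing the volume of the ellipsoid gives
\[
\Theta(1,0)\ge\sqrt{1-1/n}\;(2-c)^{-1/2}\,(c(1-c))^{n/2d}.
\]
Let $d\to\infty$, and then $n\to\infty$ and $c\to1$.

(2) Let $\sigma=0$. After a reflection, $E_F$ contains some $b\in[0,\epsilon]$, and we may assume $b>0$. For $f\in F$,
\[
f'(0)=f'(b)-\frac{\sqrt2}b\big(bf'(b)-f(b)+f(0)\big)-\int_0^b\Big(1-\frac{\sqrt2\,t}b\Big)f''(t)\,\mathrm dt.
\]
Only the integral depends on $f$, and its norm is at most $(\sqrt2-1)b$.

Let $\epsilon=0<\sigma$. The open set $\{\rho_F>\sigma\}$ is empty, so all $f(x)$ lie within $\sigma$ of some point $c(x)$. As in the Landau--Kolmogorov inequality, $|f'(0)-(c(t)-c(-t))/2t|\le t/2+\sigma/t$. Take $t=\sqrt{2\sigma}$. Proposition \ref{bounds} supplies both reverse inequalities.

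(3) By Jung's theorem, a set of diameter $L$ in $\RR^d$ has radius at most $L\sqrt{d/(2d+2)}$. With \eqref{diam} this gives the upper bound. For the lower bound take $f_j=2\psi(x_j)-\sum_l\psi(x_l)$ for $j\le d$, with $\psi$ the Euler spline.
\end{proof}

\begin{lem}\label{smooth}
The supremum defining $\Theta$ may be restricted to families of smooth, compactly supported maps with $\sup\|\nabla^2f\|<1$.
\end{lem}
\begin{proof}
Let $F$ be admissible with $\theta_F>0$. Multiplying all members by one function with values in $[0,1]$ does not increase $\rho_F$. So each step below may raise the bound on second derivatives slightly: we then multiply by a constant just below $1$. Fix a smooth $\zeta:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $L$ be large.

First multiply by $\zeta(L^{-1}\log|x|)$. Its derivatives of order $j=1,2$ are $O(L^{-1}|x|^{-j})$, and on their support $|f|=O(|x|^2)$ and $\|\nabla f\|=O(|x|)$. The maps become compactly supported, with $\|\nabla^2f\|\le1+O(1/L)$ almost everywhere.

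If $\sigma>0$, mollify so that each map changes by at most a small $t$ in $C^1$. Then multiply by $\sigma/(\sigma+t)$, which restores admissibility.

If $\sigma=0$, the set $O=\RR^d\setminus E_F$ is open and bounded, contains $0$, and satisfies \eqref{EF}. Let $\varrho$ be the regularised distance to $E_F$ \cite[Chapter VI, \S2]{Stein}. It is smooth on $O$ and comparable to $\dist(\cdot,E_F)$, with $|\nabla\varrho|=O(1)$ and $\|\nabla^2\varrho\|=O(1/\varrho)$. Put $\chi=\zeta(-L^{-1}\log\varrho)$ on $O$ and $\chi=0$ elsewhere. Fix $f_1\in F$ and replace each $f$ by $f_1+\chi(f-f_1)$. Since $|f-f_1|=O(\varrho^2)$ and $\|\nabla(f-f_1)\|=O(\varrho)$, the new second derivative is
\[
\chi\nabla^2f+(1-\chi)\nabla^2f_1+O(1/L).
\]
The maps are unchanged near $0$ and agree outside a compact subset of $O$. After a fine mollification they still agree outside $O$, and their values at $0$ differ by arbitrarily little. Equalise those values by adding small multiples of a fixed bump function supported in $O$.
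\end{proof}

\section{Tangent space and dimension estimation}\label{proofs}

\subsection{Proof of Theorem A}
Apply Proposition \ref{empirical} with $\gamma=1/2$. The min-max principle gives $\lambda_d\ge A_i$. Let $\hat P$ be the projection to $\hat T_i$. For a unit vector $n\perp T_i$ we have $B_i\ge n^\top\hat\Sigma_in\ge\lambda_d|\hat Pn|^2$. Hence
\[
\sin\measuredangle(\hat T_i,T_i)\le\sqrt{B_i/A_i}\le1.53\sqrt\kappa\,\big(3.1r+\sqrt{d+2}\,s/r\big).\tag*{\qed}
\]

Both terms are needed.

\begin{prop}\label{pcalower}
There is an absolute constant $c>0$ with the following property. Fix $d,D,\varphi_{\min}$ as in Theorem \ref{C}(2). If $r$ and $s/r$ are small enough, there is a model with $\kappa\le2$ in which
\[
\max_i\ \sin\measuredangle(\hat T_i,T_i)\ge c\,\big(r+\sqrt{d+2}\,s/r\big)
\]
with probability tending to $1$ as $m\to\infty$.
\end{prop}
\begin{proof}
Fix a smooth $\chi\ge0$ supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. For an absolute $c_0>0$, the function $h(x)=c_0rx_1\chi(|x|/r)$ has $\|\nabla^2h\|\le1$. Use it in Lemma \ref{flat}, inside $\RR^{d+1}$, and add vertical noise $s\operatorname{sign}(x_1)$ over the disc $\DD$. Put $\gamma=r+s/r$ and $a=r/\sqrt{d+2}$. The observed height over $x$ is $y(x)=h(x)+s\operatorname{sign}(x_1)=O(\gamma r)$.

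Let $X_i$ be the first sample point lying over $\{x\in\DD:|x|\le\gamma r\}$. Then $T_i$ is horizontal. The horizontal coordinates of its neighbours are uniform on a set between the discs of radii $(1\pm O(\gamma))r$. By the law of large numbers, $\hat\Sigma_i$ converges to
\[
a^2\begin{pmatrix}I+O(\gamma)&\beta e_1+O(\gamma^2)\\ \beta e_1^\top+O(\gamma^2)&O(\gamma^2)\end{pmatrix},\qquad\beta=\frac{\EE[x_1y(x)]}{a^2}=O(\gamma),
\]
where $x$ is uniform on the disc of radius $r$. The least eigenvalue of this matrix is $O(a^2\gamma^2)$. So its unit eigenvector, which is normal to the limit of $\hat T_i$, has horizontal part of length $\beta+O(\gamma^2)$.

We have $\EE x_1^2=a^2$ and $\EE x_1^4\le3a^4$, so $\EE|x_1|\ge a/\sqrt3$ by H\"older's inequality. Also $\EE[x_1^2\chi(|x|/r)]\ge\frac78a^2$. Thus $\beta\ge\frac78c_0r+s/(\sqrt3a)$.
\end{proof}

\subsection{Proof of Theorem B}
Apply Proposition \ref{empirical} with $\gamma=1/10$. The neighbours lie in a ball of radius $r$, so $\tr\hat\Sigma_i\le r^2$. Therefore
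\[
\lambda_d\ge\frac{0.774r^2}{\kappa(d+2)}>\eta\tr\hat\Sigma_i,
\]
and $\hat d_i\ge d$. Also $\tr\hat\Sigma_i\ge d\lambda_d\ge r^2/4\kappa$. By (G1), every neighbour is within $(r+2s)^2/2+s\le r^2+s$ of the affine space $\pi_M(X_i)+T_i$. The sum $\lambda_{d+1}+\dots+\lambda_D$ is the least mean squared distance to an affine $d$-plane. It is therefore at most $(r^2+s)^2\le\eta r^2/4\kappa\le\eta\tr\hat\Sigma_i$, and $\hat d_i\le d$.\qed

\subsection{Proof of Theorem C}
Part (3) follows from Proposition \ref{bounds}, since $1+(\sqrt2+1)^2<9$. The true manifold fits the sample, so $T_i\in\TT_i$ and
\begin{equation}\label{centre}
\measuredangle(\tilde T_i,T_i)\le\rad\TT_i\le\sup_{T\in\TT_i}\measuredangle(T,T_i).
\end{equation}
Under the hypothesis of part (1) we have $1/\mass(r)\le m$. By Lemma \ref{cover}, every point of $M$ is within $r$ of some $X_j^\circ$, except with probability $(4d)^dm(\delta/4dm)^d\le\delta$. So part (1) follows from \eqref{centre} and the next lemma.

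\begin{lem}\label{det}
If every point of $M$ is within $r$ of some $X_j^\circ$, and $r^2+2s\le0.16$, then $\sin\measuredangle(T,T_i)\le2.4\sqrt{r^2+2s}$ for all $i$ and all $T\in\TT_i$.
\end{lem}
\begin{proof}
Let $T$ come from $M'$. Put $x=\pi_M(X_i)$, $x'=\pi_{M'}(X_i)$ and $\theta=\measuredangle(T,T_i)$. Choose unit vectors $v\in T_i$ and $n\perp T$ with $\ip vn=\sin\theta$. Negating both if necessary, assume $\ip{x-x'}n\ge0$. Put $c=x'+n$. We bound $a=\dist(c,M)$ from both sides.

Since $X_i-x\perp T_i$ and $X_i-x'\perp T$, we have $\ip v{x-x'}=\ip v{X_i-x'}\le s\sin\theta$. So for $t\ge0$,
\[
|x+tv-c|^2\le1+4s^2+t^2-2t(1-s)\sin\theta.
\]
By (G2), the geodesic from $x$ with velocity $v$ is within $t^2/2$ of $x+tv$ at time $t$. Use $\sqrt{1+z}\le1+z/2$ and take $t=\frac12(1-s)\sin\theta$. This gives
\[
a\le1+2s^2-\tfrac14(1-s)^2\sin^2\theta.
\]

By (G1), $\Ball_1(c)$ misses $M'$. Each $X_j^\circ$ is within $2s$ of $M'$, so $|X_j^\circ-c|\ge b:=1-2s$. Let $p\in M$ be nearest to $c$, and let $|X_j^\circ-p|\le r$. Since $c-p$ is normal at $p$, (G1) gives $b^2\le a^2+(1+a)r^2$. Hence $b-a\le r^2(1+a)/(b+a)\le r^2/b$.

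Together the two bounds give $\frac14(1-s)^2\sin^2\theta\le2s+2s^2+r^2/b\le(r^2+2s)/b$. The claim follows because $s\le0.08$.
\end{proof}

We turn to part (2). Put $\lambda=\sqrt{r_*^2+2s}$ and $\ell=\log(m/\delta)=m\omega_d\varphi_{\min}r_*^d$. Then
\[
\lambda\to0,\qquad\ell\to\infty,\qquad\ell=o(m),\qquad m\lambda^d\to\infty.
\]
Passing to a subsequence, assume $(r_*/\lambda,s/\lambda^2)\to(\epsilon,\sigma)$, where $\epsilon^2+2\sigma=1$. By \eqref{scale} and Proposition \ref{bounds}, it suffices to prove that $\theta^*/\lambda\to\Theta(\epsilon,\sigma)$. For linear maps $A,B:\RR^d\to\RR^k$ tending to $0$,
\begin{equation}\label{graphs}
\measuredangle(\operatorname{graph}A,\operatorname{graph}B)=(1+o(1))\|A-B\|.
\end{equation}
Indeed, the distance from $(u,Au)$ to the graph of $B$ is $|(A-B)u|$ up to a factor $\sqrt{1+\|B\|^2}$.

\medskip
\noindent\textit{The upper bound.} Fix $\theta>\Theta(\epsilon,\sigma)$.

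\textbf{Step 1: there are no large holes.} For each $i$ choose orthonormal coordinates, depending only on $M$ and $X_i$, with origin $\pi_M(X_i)$ and $T_i=\RR^d\times0$. By Lemma \ref{graph}, $M$ is a graph near the origin. Let $U_1,U_2,\dots$ list the finite unions of closed dyadic cubes that have volume greater than $\omega_d\epsilon^d$. Say that $U_l$ is \emph{hit at $i$} if some $X_j^\circ$ lies on this graph over $\lambda U_l$.

That piece of the graph has volume at least $\lambda^d\vol U_l$. For fixed $l$, the probability that $U_l$ fails to be hit at some $i$ is therefore at most
\[
m\exp\big(-(m-1)\varphi_{\min}\lambda^d\vol U_l\big)\le me^{-(1+c_l)\ell}=o(\delta)
\]
for some $c_l>0$, uniformly over models. Moreover, $r=4r_*$ eventually satisfies the hypothesis of part (1) with $\delta/2$ in place of $\delta$. So we can let $L\to\infty$ slowly enough that in every model, with probability at least $1-\delta$,
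\begin{equation}\label{event}
\text{for all $i$: \ $U_1,\dots,U_L$ are hit at $i$, \ and \ $\sin\measuredangle(T,T_i)\le10\lambda$ for all $T\in\TT_i$.}
\end{equation}
By \eqref{centre}, it remains to show that \eqref{event} eventually forces $\rad\TT_i\le\lambda\theta$ for all $i$.

\textbf{Step 2: blow-up.} Suppose not. Along a subsequence there are models, samples satisfying \eqref{event}, and indices $i$ with $\rad\TT_i>\lambda\theta$. The planes in $\TT_i$ are graphs of linear maps of norm $O(\lambda)$. By \eqref{graphs} and Helly's theorem, some $n=dk+1$ of these maps form a set of radius at least $(1-o(1))\lambda\theta$.

Let $M_1,\dots,M_n$ be the corresponding fitting manifolds. Each $\pi_{M_j}(X_i)$ is within $2s\le\lambda^2$ of the origin. By Lemma \ref{graph}, near the origin $M_j$ is the graph of a map $h_j$. The rescaled maps $\lambda^{-2}h_j(\lambda\,\cdot)$ have bounded values and derivatives at $0$, and second derivatives of norm at most $1+o(1)$ on compact sets. Along a further subsequence they converge locally in $C^1$ to a family $F$ with $1$-Lipschitz derivatives and $\theta_F\ge\theta$.

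\textbf{Step 3: the limit is admissible.} Suppose sample points $(x,y)\in\RR^d\times\RR^k$ of norm $O(\lambda)$ satisfy $x/\lambda\to\xi$. Each is within $s$ of $M_j$, and $h_j$ has slope $O(\lambda)$ nearby. So $|y-h_j(x)|\le(1+o(1))s$ for all $j$, and hence $\rho_F(\xi)\le\sigma$.

Applied to $X_i$, this gives $\rho_F(0)\le\sigma$. Each $U_l$ is compact and is eventually hit, and $s=o(\lambda)$. So each $U_l$ contains a point where $\rho_F\le\sigma$. The open set $\{\rho_F>\sigma\}$ thus contains no $U_l$, and its volume is at most $\omega_d\epsilon^d$. Hence $F$ is admissible, contradicting $\theta_F>\Theta(\epsilon,\sigma)$.

\medskip
\noindent\textit{The lower bound.} Fix $0<\theta<\Theta(\epsilon,\sigma)$. By \eqref{scale} there are $t<1$ and a $(t\epsilon,t^2\sigma)$-admissible family $F=\{f_1,\dots,f_n\}$ as in Lemma \ref{smooth} with $\theta_F>\theta$. Let $c(\xi)$ be the centre of the smallest ball containing all $f_j(\xi)$. We hide many independent copies of $F$ in one manifold.

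\textbf{Step 1: one cell.} Let $B$ be a ball about $0\in\RR^d$ of radius at most $(\theta_F-\theta)/2$. If $\epsilon=0$, then $\rho_F\le t^2\sigma$ everywhere, and we put $U=\emptyset$, $b=0$ and $w=1$.

If $\epsilon>0$, choose a smooth bump function $b$ equal to $1$ near $0$, with support so small that
\[
U=\{\rho_F>t^2\sigma\}\cup\operatorname{supp}b\quad\text{satisfies}\quad\vol U<\omega_d\epsilon^d.
\]
Choose $w>0$ such that $\|\nabla^2(f_j+bW)\|\le1$ for all $j$ and all $W\in\RR^k$ with $|W|\le3w$. Shrink $B$ so that $b=1$ and $|f_j-f_j(0)|\le w$ on $B$.

Finally choose $\gamma\in(0,1)$ so small that $\varphi_0=(1+\gamma)\varphi_{\min}<1/\vol(S^d)$ and, if $\epsilon>0$,
\begin{equation}\label{gamma}
(1+\gamma)^2\vol U<(1-\gamma)\omega_d\epsilon^d.
\end{equation}

\textbf{Step 2: a random model.} Take $M_0$ and $\DD$ from Lemma \ref{flat}. Let $Q$ be an open cube containing $B$ and all the supports. Place $N\asymp\lambda^{-d}$ disjoint translates of $\lambda Q$, called \emph{cells}, in $\frac12\DD$. Each cell has a rescaled coordinate $\xi\in Q$. Independently for each cell, draw a \emph{label} $J$ uniformly from $\{1,\dots,n\}$, and an independent $W$ uniformly from the ball of radius $3w$ in $\RR^k$. Over the cell, define the height of the manifold and the vertical noise by
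\[
h=\lambda^2\big(f_J(\xi)+b(\xi)W\big),\qquad
Y=\begin{cases}\lambda^2(c(\xi)-f_J(\xi))&\text{if }\xi\notin U,\\ \lambda^2(c(0)-f_J(0))&\text{if }\xi\in U.\end{cases}
\]
Outside the cells put $h=0$ and $Y=0$. Eventually $|Y|\le t^2\sigma\lambda^2\le s$. By Lemma \ref{flat} every outcome is a valid model, with an $O(\lambda)$-Lipschitz density. The base points of the sample are uniform on $M_0$, independently of all $J$ and $W$.

\textbf{Step 3: blind cells.} A point with $\xi\notin U$ is observed at height $\lambda^2c(\xi)$, which carries no information on $J$ or $W$. Call a sample point \emph{ambiguous} if $\xi\in B$ and, in the case $\epsilon>0$, its observed height divided by $\lambda^2$ lies in $\Ball_w(c(0))$. In that case, given $\xi\in B$ and $J$, this rescaled height is $c(0)+f_J(\xi)-f_J(0)+W$. It is uniform on a ball of radius $3w$ that contains $\Ball_w(c(0))$. So the point is ambiguous with probability $3^{-k}$, and the likelihood of an ambiguous observation does not depend on $J$.

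Call a cell \emph{blind} if it contains an ambiguous point and no other sample point with $\xi\in U$. Given all base points and observations, the labels of the blind cells are independent and uniform.

At an ambiguous point $X_i$, (G3) shows that $T_i$ is within $O(\lambda^2)$ of the graph of $\lambda\nabla f_J(\xi)$. By the choice of $B$, the set $\{\nabla f_j(\xi)\}$ has radius at least $(\theta_F+\theta)/2>\theta$. By \eqref{graphs}, whatever plane an estimator returns, its error exceeds $\lambda\theta$ for at least one value of the label. If $S$ is the number of blind cells, then
\begin{equation}\label{success}
\Prob(\text{all errors are at most }\lambda\theta)\le\EE(1-1/n)^S.
\end{equation}

\textbf{Step 4: counting blind cells.} Extend the sample to an infinite sequence, arriving at the times of a Poisson process of rate $1$. The $m$-th arrival lies in $[m/2,(1+\gamma)m]$, except with a probability that is exponentially small in $m$. This probability is $o(\delta)$, because $\ell=o(m)$.

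Outside that exception, a cell is blind if an ambiguous point arrives in it before time $m/2$, and no other point with $\xi\in U$ arrives in it by time $(1+\gamma)m$. These events are independent across cells. Let $p$ be their common probability. If $\epsilon=0$, then $p\to1$ and $Np\to\infty$. If $\epsilon>0$, then by \eqref{gamma} we eventually have
\[
p=3^{-k}\,\frac m2\varphi_0\lambda^d\vol B\cdot\exp\big(-(1+\gamma)m\varphi_0\lambda^d\vol U\big)\ge e^{-(1-\gamma)\ell}=\frac\delta m\,e^{\gamma\ell},
\]
while $N\asymp m/\ell$. In both cases $Np/\delta\to\infty$. Since $\delta\le1/2$, the right side of \eqref{success} is eventually at most
\[
e^{-Np/n}+o(\delta)\le e^{-4\delta}+o(\delta)\le1-1.7\delta+o(\delta)<1-\delta.
\]
So every estimator fails with probability greater than $\delta$ in some model, and $\theta^*\ge\lambda\theta$.\qed

\subsection{Proof of Theorem D}
(1) Since $M$ fits the sample, $\tilde d\le d$. Fix $x_0\in M$, and put $A=M\cap\Ball_2(x_0)$ and $h=r+2s<1$. By Lemma \ref{cover}, with probability at least $1-\delta$ every point of $A$ is within $r$ of some $X_j^\circ$. Every point of $A$ is then within $h$ of any fitting manifold $M'$. So $f=\pi_M\circ\pi_{M'}$ is defined and continuous on $A$, and $|f(x)-x|\le2h$.

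Let $\chi:M\to[0,1]$ be continuous, compactly supported in $A$, and equal to $1$ on $M\cap\Ball_{1+h}(x_0)$. For $0\le t\le1$ define $G_t:M\to M$ by
\[
G_t(x)=\pi_M\big(x+t\chi(x)(f(x)-x)\big),
\]
with $G_t(x)=x$ outside $A$. This is a homotopy, because each point $y$ of the segment $[x,f(x)]$ is within $h$ of an endpoint, and both endpoints lie in $M$. Also
\[
|\pi_M(y)-x|\le|f(x)-y|+|y-x|\le2h.
\]
The map $G_1$ is homotopic to the identity, so it has degree $1$ modulo $2$ and is onto. If $|G_1(x)-x_0|<1-h$, then $|x-x_0|<1+h$, and so $G_1(x)=f(x)$. Thus the smooth map $\pi_M$ sends an open subset of $M'$ onto a set containing $M\cap\Ball_{1-h}(x_0)$. This forces $\dim M'\ge d$.

(2) Let $M$ be the sphere of radius $2$ about $0$ in $\RR^{d+1}\times0$, and let $M'=\{x\in\RR^{d+2}:\dist(x,M)=1\}$. The points with more than one nearest point in $M'$ form the union of $M$ and the last coordinate axis. So the $(d+1)$-manifold $M'$ has reach $1$. If $Z$ is uniform on $M'$, then its nearest point $Z'\in M$ is uniform on $M$ by symmetry. The point $X=(Z+Z')/2$ is at distance $1/2$ from both.

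(3) Let $M$ be a unit $d$-sphere whose equator is the given $(d-1)$-sphere. With probability $p$, draw $X^\circ$ uniformly from $M$ and add no noise. Otherwise, draw $X^\circ$ uniformly from the band within geodesic distance $s$ of the equator, and move it to the nearest point of the equator. This is a valid model. With probability $(1-p)^m$ all points are of the second kind, and they then form a uniform sample from the equator. Hence $\delta\ge\frac12(1-p)^m\ge\frac12e^{-2pm}$.\qed

\section{Appendix}

\subsection{Notations and conventions}
\begin{itemize}
\item Manifolds are smooth, compact, connected and without boundary.
\item $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$ are the Euclidean, operator and Frobenius norms. $\Ball_r(x)$ is an open Euclidean ball, $S^d$ is the unit sphere, and $\vol$ is $d$-dimensional volume.
\item In $\RR^d\times\RR^k$, the first factor is horizontal and the second is vertical.
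\item Constants in $O(\cdot)$ and $\asymp$ may depend on everything held fixed, including $d$ and $D$. Absolute constants depend on nothing.
\item To make the fitting estimators measurable, round the data to a fine grid and increase $s$ by the rounding error. This moves each $T_i$ by an arbitrarily small angle, uniformly over models. The change is absorbed by the gap between $2.4$ and $5/2$, by the factor $1+o(1)$, and by the strict inequality $r<\tau-2s$.
\end{itemize}

\subsection{Technical lemmas}

\begin{lem}\label{cover}
Let $0<r\le1$. Every point of $A$ is within $r$ of some $X_j^\circ$, except with probability $Ne^{-m\mass(r)/3}$, where
\[
N=(4d)^d/\mass(r)\ \text{ if }A=M,\qquad N=(440d/r)^d\ \text{ if }A=M\cap\Ball_2(x_0),\ x_0\in M.
\]
\end{lem}
\begin{proof}
Take a maximal $t$-separated subset of $A$, where $t=r/(d+1)$. By Lemma \ref{volume}, the ball of radius $r-t$ about each of its points has probability at least $(d/(d+1))^d\mass(r)\ge\mass(r)/3$. So it suffices to show that this set has at most $N$ points.

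The balls of radius $t/2\ge r/4d$ about these points are disjoint. Each has probability at least $\mass(r)/(4d)^d$, which settles the first case. In the second case, each meets $M$ in volume at least $\omega_d(t/2)^de^{-d/64}$. By (G3), these intersections lie in the geodesic ball of radius $4$ about $x_0$. By (G2) and Bishop's volume comparison, that ball has volume at most $\omega_d(\sinh(4\sqrt2)/\sqrt2)^d\le102^d\omega_d$. Dividing gives the bound.
\end{proof}

\begin{lem}\label{graph}
Let $M'$ be a $d$-manifold of reach at least $1$, and let $P$ be the projection to $\RR^d\times0$. Let $z\in M'$ satisfy $\beta=\|P_z-P\|\le1/10$. Then the part of $M'\cap\Ball_{1/4}(z)$ over the open disc of radius $1/5$ about $Pz$ is the graph of a smooth map $h$ on that disc, with
\[
\|\nabla h(x)\|\le2(\beta+|x-Pz|),\qquad\|\nabla^2h\|\le(1+\|\nabla h\|^2)^{3/2}.
\]
\end{lem}
\begin{proof}
Let $y,y'\in M'$ be within $1/4$ of $z$. By (G3), $\|P_y-P\|\le\beta+|y-z|\le0.35$. With (G1) this gives $|P^\perp(y-y')|\le0.6|y-y'|$, so $|P(y-y')|\ge0.8|y-y'|$. Thus $P$ is an injective local diffeomorphism on $M'\cap\Ball_{1/4}(z)$. Its image is open and relatively closed in the disc, so it contains the disc.

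The slope $\|\nabla h(Py)\|$ is the tangent of the angle whose sine is $\|P_y-P\|$, which gives the first bound. For the second, the normal component of $(0,\nabla^2h(u,v))$ is $\II((u,\nabla h\,u),(v,\nabla h\,v))$. The normal component of a vertical vector has at least $(1+\|\nabla h\|^2)^{-1/2}$ times its length. Now use (G2).
\end{proof}

\begin{lem}\label{flat}
Let $\varphi_{\min}<\varphi_0<1/\vol(S^d)$. There is a $d$-manifold $M_0\subset\RR^{d+1}$ of volume $1/\varphi_0$, containing an open disc $\DD\subset\RR^d\times0$ centred at $0$, with the following property. Let $h:\DD\to\RR^k$ be smooth and supported in $\frac12\DD$, with $\|\nabla^2h\|\le1$ and $\|h\|_{C^1}$ small enough. Replacing $\DD$ by the graph of $h$ gives a manifold $M$ of reach at least $1$. A uniform base point of $M_0$, lifted to $M$, has a density with values in $[\varphi_{\min},\varphi_0]$ and Lipschitz constant $O(\|h\|_{C^1})$.
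\end{lem}
\begin{proof}
Take a very small convex body in $\RR^{d+1}$ whose boundary is smooth and contains a flat disc. For $t$ slightly above $1$, the boundary of its $t$-neighbourhood is smooth, contains a flat disc, and has volume less than $1/\varphi_0$. It has tangent balls of radius $t$ on both sides at every point, so its reach is at least $t$. Dilate it to volume $1/\varphi_0$ to obtain $M_0$.

We check the inequality in (G1) for $x,y\in M$. If both points lie on the graph, it follows from Taylor's theorem. If neither lies on the graph over $\frac12\DD$, it is inherited from $M_0$. In the remaining case $|x-y|$ is bounded below. The inequality then holds on $M_0$ with a fixed margin, because $t>1$, so it survives a small $C^1$ perturbation.

The density is $\varphi_0\det(I+\nabla h^\top\nabla h)^{-1/2}$ on the graph and $\varphi_0$ elsewhere, which gives the last claim.
\end{proof}

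\end{document}
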